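\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stable Fluctuations in the Extremal Process of Branching Random Walks under Minimal Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

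\begin{document}
\maketitle

\begin{abstract}
We prove that the mass of the limiting extremal process of a branching random walk within distance $u$ of its tip has $1$-stable fluctuations as $u\to\infty$, and that these come from the clusters whose tip is at $\log u+O(1)$. This was known for branching Brownian motion, and was predicted for branching random walks by Hartung, Louidor and Wu. We assume nothing beyond the conditions under which A\"id\'ekon and Madaule construct the extremal process. Under third moment conditions the centering is proportional to $u+2\log u+\mathrm{const}$. We compute the constant and show that neither of these conditions can be dropped.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

\subsection{Setup and background}
We study the number of points of the extremal process of a branching random walk (BRW) far from its tip. We first recall the model and the relevant limit theory.

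A BRW starts from one particle at the origin. At each step, every particle is independently replaced by its children, whose displacements from the parent form a copy of a fixed point process on $\R$. The number of children may be zero or infinite. We write $V(z)$ for the position of the particle $z$ and $|z|$ for its generation, $(\cF_n)$ for the natural filtration, and $M_n:=\min_{|z|=n}V(z)$. Set
\[
X:=\sum_{|z|=1}e^{-V(z)},\qquad \wt X:=\sum_{|z|=1}V(z)_+e^{-V(z)} .
\]
Throughout the paper we make the following assumptions, which are those of \cite{Aid,Mad}.
\begin{itemize}
\item[(H1)] $\E\sum_{|z|=1}1>1$, \ $\E X=1$ \ and \ $\E\sum_{|z|=1}V(z)e^{-V(z)}=0$.
\item[(H2)] The random variable $\xi$ defined by $\E f(\xi)=\E\sum_{|z|=1}e^{-V(z)}f(V(z))$ has finite variance $\sigma^2$, and is not supported by any set $a+b\mathbb Z$.
\item[(H3)] $\E\big[X\log_+^2X+\wt X\log_+\wt X\big]<\infty$.
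\end{itemize}
The derivative martingale $\sum_{|z|=n}V(z)e^{-V(z)}$ then converges almost surely to a limit $Z$ which is positive on survival \cite{BK,Aid}. Given (H1) and (H2), condition (H3) is also necessary for $Z\not\equiv0$ \cite{Chen}.

A\"id\'ekon \cite{Aid} proved that $M_n-\frac32\log n$ converges in law. Madaule \cite[Theorem 1.1]{Mad} extended this to the extremal process: in the vague topology,
\begin{equation}\label{e:Mad}
\Big(\sum_{|z|=n}\delta_{V(z)-\frac32\log n},\ Z\Big)\underset{n\to\infty}\Longrightarrow(\cE,Z),
\qquad \cE=\sum_k\cC^k(\cdot-p_k).
\end{equation}
Given $Z$, the \emph{tips} $p_k$ form a Poisson process of intensity $c_0Ze^x\,dx$, where $c_0\in(0,\infty)$. The \emph{clusters} $\cC^k$ are independent copies of a point process $\cC$ whose lowest atom is at $0$, and are independent of $Z$ and of the tips. The \emph{unshifted} process $\cE_\circ$ is defined in the same way, with $Z$ replaced by $1$. Both $c_0$ and the law of $\cC$ depend on the model, and neither is explicit.

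Binary branching Brownian motion (BBM) $h$, observed at integer times, fits this setting with $V=2n-\sqrt2h$ and $\sigma^2=2$. For this model the level sets of $\cE$ are well understood. Cortines, Hartung and Louidor \cite{CHL} showed that $\cE((-\infty,u])$ grows like a multiple of $Zue^u$ in probability, and the almost sure version is in \cite{HLWgrowth}. Using the Fisher--KPP equation, Mytnik, Roquejoffre and Ryzhik \cite{MRR} obtained
\begin{equation}\label{e:MRR}
e^{-u}\cE((-\infty,u])-\frac{Z}{\sqrt{4\pi}}\big(u+2\log u+\mathrm{const}\big)\underset{u\to\infty}\Longrightarrow\cR_{Z/\sqrt{4\pi}} .
\end{equation}
Here and below $(\cR_t)_{t\ge0}$ is the spectrally positive $1$-stable process, independent of $Z$, with
\[
\E e^{-\lambda\cR_t}=e^{t\lambda\log\lambda},\qquad\lambda>0 .
\]
Hartung, Louidor and Wu \cite[Theorem 1.1]{HLW} gave a probabilistic proof of this convergence, with an implicit centering. They showed in addition that only the clusters with tip at $\log u+O(1)$ contribute to the fluctuations. In \cite[Section 1.2.2]{HLW} they predicted an analogous theorem for other log-correlated models, and for the BRW in particular.

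\subsection{Contribution}
We prove this prediction for every BRW satisfying (H1)--(H3). As in \cite{CHL,HLW}, for a Borel set $I\subseteq\R$ let
\[
\cE_\circ(\,\cdot\,;I):=\sum_k\cC^k(\cdot-p_k)1_I(p_k)
\]
be the part of $\cE_\circ$ which comes from clusters with tip in $I$. For $u>0$ define
\begin{equation}\label{e:defA}
c_\star:=\sqrt{\frac2\pi}\,\frac1{\sigma^3},\qquad
b_u(I):=-\log\E\Big[(1-e^{-u})^{\cE_\circ((-\infty,u];I)}\Big],\qquad
A(u):=\frac{b_u(\R)}{c_\star}.
\end{equation}
The number $b_u(I)$ is the mean of $e^{-u}\cE_\circ((-\infty,u];I)$ after the contribution of each cluster has been smoothly truncated at $1$; see \eqref{e:Psi}.

\begin{thm}\label{t:main}
Assume {\rm(H1)--(H3)}. Let $x_u^\pm\to\pm\infty$ at arbitrary rates, and set $I_u:=\log u+[x^-_u,x^+_u]$. Then
\begin{align}
e^{-u}\cE_\circ\big((-\infty,u];I_u\big)-b_u(I_u)&\underset{u\to\infty}\Longrightarrow\cR_{c_\star},\label{e:main1}\\
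e^{-u}\cE_\circ\big((-\infty,u];I_u^{\rm c}\big)-b_u(I_u^{\rm c})&\underset{u\to\infty}{\overset{\Prob}\longrightarrow}0 .\label{e:main2}
\end{align}
Moreover, $A'(u)\to1$ as $u\to\infty$.
\end{thm}

For the full processes we obtain the following.

\begin{cor}\label{c:main}
Assume {\rm(H1)--(H3)}. Then $e^{-u}\cE_\circ((-\infty,u])-c_\star A(u)\Rightarrow\cR_{c_\star}$ and, conditionally on $Z$,
\[
e^{-u}\cE((-\infty,u])-c_\star A(u)Z\underset{u\to\infty}\Longrightarrow\cR_{c_\star Z}.
\]
In particular, $\cE((-\infty,u])/(ue^u)\to c_\star Z$ in probability.
\end{cor}

Thus, given $Z$, the leading term and the law of the fluctuations depend on the model only through $\sigma$. The centering is more sensitive. To describe it, let
\begin{equation}\label{e:defG}
\psi(x):=1-\E\exp(-e^{-x}Z),\qquad G(x):=\E\big[e^{x+\xi}\psi(x+\xi)\big]-e^x\psi(x).
\end{equation}
By Lemma~\ref{l:G} below, $2G/\sigma^2$ is a probability density. We write $\gamma$ for Euler's constant.

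\begin{thm}\label{t:cent}
Assume {\rm(H1)--(H3)}. Whenever $\int xG(x)\,dx$ is defined in $[-\infty,\infty]$,
\begin{equation}\label{e:cent}
A(u)-u-2\log u\underset{u\to\infty}\longrightarrow A_0:=\frac{3\gamma-1+\log(4\pi)}2-\frac2{\sigma^2}\int_\R xG(x)\,dx .
\end{equation}
The integral is defined in each of the following cases.
\begin{itemize}
\item[\rm(i)] If $\E\xi_+^3<\infty$ and $\E X\log_+^3X<\infty$, then $A_0$ is finite.
\item[\rm(ii)] If $\E\xi_+^3=\infty$ and $\E[X\log_+^3X+\wt X\log_+^2\wt X]<\infty$, then $A_0=+\infty$.
\item[\rm(iii)] If $\E|\xi|^3<\infty$ and $\E X\log_+^3X=\infty$, then $A_0=-\infty$.
\end{itemize}
\end{thm}

For instance, if $\E|\xi|^3<\infty$, then the centering has the form \eqref{e:MRR} if and only if $\E X\log_+^3X<\infty$, whereas the stable limit needs only (H3). The condition $\E\xi_+^3<\infty$ is automatic when the mean number of children, which equals $\E e^\xi$, is finite.

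\begin{rem}
For BBM, $c_\star=1/\sqrt{4\pi}$ and $\int xG=-k_0$, where $e^x\psi(x)=x+k_0+o(1)$. Then \eqref{e:cent} agrees with the constant in \cite{MRR}, since the integral called $g_\infty$ there evaluates to $\gamma$. We therefore also get a probabilistic derivation of the explicit centering in \eqref{e:MRR}, which was left open in \cite{HLW}. The centerings in \cite{HLW} are means truncated according to the position of the tip, whereas ours are truncated according to the size of the cluster. For BBM the two necessarily differ by a convergent quantity. We make no claim about the former for a general BRW.
\end{rem}

\subsubsection{Why no further moments are needed}
The following picture is only a guide to the proof. The argument of \cite{MRR} expands the Laplace exponent of $e^{-u}\cE_\circ((-\infty,u])$, which is of order $u$, up to an error $o(1)$. Theorem~\ref{t:cent} shows that this expansion can fail under (H1)--(H3). We study instead the second derivative of the exponent. It is of order one, and it is a sum of terms of one sign, so that first order asymptotics suffice.

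Indeed, mark each point below $u$ with probability $e^{-u}$. The second derivative is then expressed through the mean number of clusters with exactly two marks. We classify these clusters by the age $n$ of the most recent common ancestor of the two marked points. For $n\approx su^2$, a particle at $x-2\log u$ has about $e^{-x}\ell(s)Z'e^u$ descendants below $u$ after $n$ generations, where $Z'$ is a copy of $Z$ and
\begin{equation}\label{e:ell}
\ell(s):=c_\star s^{-3/2}e^{-1/(2\sigma^2s)} .
\end{equation}
The common ancestor therefore sits near $\log(\ell(s)/u^2)$. As the intensity of clusters is exponential, age $n$ contributes a fixed multiple of $\ell(s)/u^2$, and the sum over $n$ converges. The lowest descendant of this ancestor lies near $-2\log u+\frac32\log u^2=\log u$, which explains the window $I_u$. The position $-2\log u$ of the ancestor is also the source of the second term of $A(u)$; see \eqref{e:Aexact}.

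\subsubsection{Related work and borrowed ideas}
Encoding the extremal process by the delay of a travelling front goes back to Brunet and Derrida \cite{BD}, and is the starting point of \cite{MRR}. The role of the time scale $u^2$ was found for BBM in \cite{CHL,HLW}. Our identity \eqref{e:Aexact} is close in spirit to the integral relation of Berestycki, Brunet and Derrida \cite{BBD} for the Fisher--KPP equation, and its proof adapts Novikov's Tauberian argument for stopping times \cite{Nov}. The function $G$ is a classical tool in the study of the smoothing transform \cite{DL,BIM}. Stable laws of index $1$ also govern the fluctuations of the derivative martingale \cite{MP,BIM} and of near-critical additive martingales \cite{CP}. For the BRW, the limit theorem in \cite{BIM} is proved under third moment conditions.

\paragraph{Organization of the paper.}
Section~\ref{s:prelim} collects notation and preliminary estimates. In Section~\ref{s:stable} we deduce Theorem~\ref{t:main} and Corollary~\ref{c:main} from a limit theorem for clusters with two marks. That theorem is proved in Section~\ref{s:two}, and Theorem~\ref{t:cent} in Section~\ref{s:cent}. Both proofs rest on propositions which are stated in Section~\ref{s:inputs} and proved in Section~\ref{s:tech}. The appendix contains the proofs of the preliminary lemmas.

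\section{Preliminaries}\label{s:prelim}

\subsection{Additional notation and known facts}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on the law of the BRW. Further dependence is shown by subscripts. For a function $g$ on $\R$ and $a>0$ we set
\[
\wh g(x):=e^xg(x),\qquad g^{[a]}(x):=g(x-\log a).
\]
Let $\omega(x):=(1+x_+)e^{-x_+}$. This function is non-increasing, and $\omega^{[a]}\lesssim_a\omega$. Conversely, for every $C$ there is an $a$ with $1\wedge C\omega\le\omega^{[a]}$.

Let $S$ be the random walk started from $0$ whose steps are distributed as $\xi$, and let $\underline S_n:=\min_{k\le n}S_k$. The many-to-one formula states that, for $F\ge0$ and with $z_k$ the ancestor of $z$ in generation $k$,
\[
\E\sum_{|z|=n}F(V(z_1),\dots,V(z_n))=\E\big[e^{S_n}F(S_1,\dots,S_n)\big].
\]
We use the operators $Pf(x):=\E f(x+\xi)$ and $P_+f(x):=\E[f(x+\xi);\,x+\xi\ge0]$.

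Almost surely $\sum_{|z|=n}e^{-V(z)}\to0$, and hence $M_n\to\infty$. By \cite[Section 3.1]{Aid}, for $x\in\R$ and $n\ge1$,
\begin{equation}\label{e:min}
\Prob\big(\inf_zV(z)<-x\big)\le e^{-x},\qquad \Prob\big(M_n\le\tfrac32\log n-x\big)\lesssim\omega(x).
\end{equation}
By the second bound, \eqref{e:Mad} holds jointly with the convergence of $M_n-\frac32\log n$ to the lowest atom of $\cE$. Finally, $\E[Z;Z\le y]\sim\log y$ as $y\to\infty$, by \cite[Theorem 2.1]{BIM}. Karamata's Abelian theorem turns this into
\begin{equation}\label{e:psi}
\psi(x)\sim xe^{-x}\quad(x\to\infty),\qquad\text{so that}\quad\omega\lesssim\psi\lesssim\omega\quad\text{on }\R .
\end{equation}

\subsection{Ballot estimates}
For $x\ge0$ let $R(x):=-\E S_{\tau_x}$, where $\tau_x:=\inf\{n:x+S_n<0\}$. It is classical that $R(x)\sim x$ as $x\to\infty$ and that $\Prob(\tau_x>n)\sim R(x)\sqrt{2/(\pi\sigma^2n)}$ as $n\to\infty$ (see \cite{Koz}). We need the local limit theorem for the conditioned walk, proved in \cite{Car} for $x=0$ and in \cite[Section 6]{Don} in general: if $x\ge0$ and $\delta>0$ are fixed and $y_n/\sqrt n\to y\in(0,\infty)$, then
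\begin{equation}\label{e:LLT}
n\,\Prob\big(x+\underline S_n\ge0,\ x+S_n\in[y_n,y_n+\delta)\big)\longrightarrow c_\star R(x)\,\delta\,y\,e^{-y^2/(2\sigma^2)} .
\end{equation}
We also need the following upper bounds, which are proved in the appendix.

\begin{lem}\label{l:ballot}
For $x,y\ge0$ and $n\ge0$, let $p_n(x,y):=\Prob(x+\underline S_n\ge0,\ x+S_n\in[y,y+1])$. Then
\begin{gather}
p_n(x,y)\lesssim(1+x)\min\Big\{\frac1{(1+y)\sqrt{n+1}},\ \frac1{n+1},\ \frac{1+y}{(n+1)^{3/2}}\Big\},\label{e:ballot}\\
\sum_{n\ge0}p_n(x,y)\lesssim1+x\wedge y.\label{e:green}
\end{gather}
\end{lem}

\subsection{Marked particles and the travelling wave}\label{s:marks}
Let $g:\R\to[0,1]$ be measurable, with $g\le C\omega$ for some $C$. Start the BRW from $x$, and mark each child independently, a child at $y$ being marked with probability $g(y)$. Let $K$ be the number of marked children, and define
\[
Tg(x):=\Prob(K\ge1),\qquad\Delta g(x):=\Prob(K\ge2),\qquad\Gamma g(x):=e^x\,\E(K-1)_+ .
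\]
By the branching property, $T^ng(x)=1-\E\prod_{|z|=n}(1-g(x+V(z)))$. Since $e^x\E K=P\wh g(x)$, we have the basic relation
\begin{equation}\label{e:rec}
\wh{Tg}=P\wh g-\Gamma g .
\end{equation}
We shall use the following elementary properties.
\begin{itemize}
\item[(P1)] The three operators are increasing in $g$. If $g$ is non-increasing, then so are $Tg$, $\Delta g$ and $e^{-x}\Gamma g(x)$. The operators $T$ and $\Delta$ commute with translations, while $\Gamma(g^{[a]})=a(\Gamma g)^{[a]}$.
\item[(P2)] With $U:=\sum_{|z|=1}g(x+V(z))$, we have $\Prob(K\ge2\,|\,\cF_1)\le U^2\wedge1$ and $\E[(K-1)_+\,|\,\cF_1]\le U^2\wedge U$. This is because $\E[K(K-1)\,|\,\cF_1]\le U^2$.
\item[(P3)] If $g_k\to g$ pointwise and $g_k\le C\omega$ for all $k$, then $Tg_k\to Tg$ and $\Gamma g_k\to\Gamma g$ pointwise. Indeed, the markings can be coupled so that the mean number of discrepancies is $\E\sum_{|z|=1}|g_k-g|(x+V(z))$, which tends to $0$ by dominated convergence.
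\end{itemize}
The next two lemmas are also proved in the appendix.

\begin{lem}\label{l:G}
We have $T\psi=\psi$, $G=\Gamma\psi$ and $\int G=\sigma^2/2$. If $g\le C\omega$, then $\Gamma g\lesssim_CG$. Finally,
\begin{equation}\label{e:Delta}
\int(1+x_+)e^x\Delta\omega(x)\,dx<\infty .
\end{equation}
\end{lem}

\begin{lem}\label{l:mom}
The integral $\int x_-G$ is finite if and only if $\E\xi_+^3<\infty$. The integral $\int x_+G$ is finite in cases {\rm(i)} and {\rm(ii)} of Theorem~\ref{t:cent}, and infinite in case {\rm(iii)}.
\end{lem}

\section{Stable limit of the compensated process}\label{s:stable}

The translated clusters $\cC^k(\cdot-p_k)$ of $\cE_\circ$ form a Poisson process on the space of point measures, with intensity
\[
\Q:=\int_\R c_0e^x\,\Prob\big(\cC(\cdot-x)\in\cdot\big)\,dx .
\]
Moving all atoms by $-\log a$ maps $\Q$ to $a\Q$. We call this the \emph{scaling property}. For a point measure $\mu$, let $N_u:=\mu((-\infty,u])$ and let $\tip$ be its lowest atom. By the exponential formula, for $0\le\lambda<e^u$,
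\begin{equation}\label{e:Psi}
\Psi_{u,I}(\lambda):=-\log\E\Big[(1-\lambda e^{-u})^{\cE_\circ((-\infty,u];I)}\Big]=\Q\big[1-(1-\lambda e^{-u})^{N_u};\ \tip\in I\big].
\end{equation}
In particular $b_u(I)=\Psi_{u,I}(1)$. Since $\Q(N_u\ge1)<\infty$, the function $\Psi_{u,I}$ is continuous, non-decreasing and concave, vanishes at $0$, and is smooth on $(0,e^u)$.

\subsection{Clusters with two marks}
Mark every atom in $(-\infty,u]$ independently with probability $e^{-u}$. The tips of the clusters which receive exactly two marks have intensity
\[
H_u(I):=\Q\Big[\binom{N_u}2e^{-2u}(1-e^{-u})^{N_u-2};\ \tip\in I\Big].
\]
The scaling property gives $-\lambda\Psi_{u,I}''(\lambda)=2H_{u-\log\lambda}(I-\log\lambda)$. Also $(\lambda\Psi'-\Psi)'=\lambda\Psi''$, and $0\le\lambda\Psi'\le\Psi\to0$ as $\lambda\downarrow0$. Hence
\begin{equation}\label{e:ODE}
\frac{d}{d\lambda}\,\frac{\Psi_{u,I}(\lambda)}\lambda=-\frac2{\lambda^2}\int_0^\lambda H_{u-\log\tau}(I-\log\tau)\,d\tau .
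\end{equation}
By scaling again, $\Psi_{u,\R}(\lambda)=c_\star\lambda A(u-\log\lambda)$. Thus for $I=\R$ and $\lambda=1$, identity \eqref{e:ODE} reads
\begin{equation}\label{e:Aprime}
c_\star A'(u)=2\int_0^1H_{u-\log\tau}(\R)\,d\tau .
\end{equation}
The core of the paper is the following theorem, which is proved in Section~\ref{s:two}.

\begin{thm}\label{t:key}
Let $\mathsf g$ be a standard Gaussian variable. For every $r\in[-\infty,\infty)$,
\[
H_u\big((\log u+r,\infty)\big)\underset{u\to\infty}\longrightarrow\frac{c_\star}2\,\E\Big[\Big(1+\frac{c_0}{c_\star}e^{r+\mathsf g^2/2}\Big)^{-1}\Big].
\]
\end{thm}

\subsection{Proof of Theorem~\ref{t:main} and its corollary}
Theorem~\ref{t:key} with $r=-\infty$ gives $H_u(\R)\to c_\star/2$, so $A'(u)\to1$ by \eqref{e:Aprime}. The limit in Theorem~\ref{t:key} tends to $c_\star/2$ as $r\to-\infty$, and to $0$ as $r\to\infty$. The measures $H_u(\log u+\cdot)$ are therefore tight as $u\to\infty$.

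Let $(I,c)$ be one of $(I_u,c_\star)$, $(I_u^{\rm c},0)$ and $(\R,c_\star)$. For fixed $\tau>0$ we have $\log(u-\log\tau)=\log u+o(1)$, so tightness yields
\[
2H_{u-\log\tau}(I-\log\tau)\longrightarrow c .
\]
For any $\lambda_0$, the left side is bounded uniformly in $\tau\in(0,\lambda_0]$ and large $u$, because $H_u(\R)$ converges. Integrating \eqref{e:ODE} from $1$ to $\lambda$, we get
\[
\Psi_{u,I}(\lambda)-\lambda b_u(I)\longrightarrow-c\lambda\log\lambda,\qquad\text{locally uniformly in }\lambda>0 .
\]
Now fix $\lambda>0$ and put $\lambda_u:=e^u(1-\exp(-\lambda e^{-u}))=\lambda+O(e^{-u})$. Since $0\le b_u(I)\le c_\star A(u)=O(u)$,
\begin{equation}\label{e:Lap}
\log\E\exp\Big(-\lambda\big[e^{-u}\cE_\circ((-\infty,u];I)-b_u(I)\big]\Big)=\lambda b_u(I)-\Psi_{u,I}(\lambda_u)\longrightarrow c\lambda\log\lambda .
\end{equation}
This implies convergence in law to $\cR_c$. Indeed, the laws are tight on $(-\infty,\infty]$, and by uniform integrability every limit point has Laplace transform $e^{c\lambda\log\lambda}$ for $\lambda>0$. Letting $\lambda\downarrow0$ excludes mass at $+\infty$, and the transform determines the law. Since $\cR_0=0$, we have proved \eqref{e:main1}, \eqref{e:main2} and the first claim of Corollary~\ref{c:main}.

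Given $Z$, the clusters of $\cE$ have intensity $Z\Q$. The conditional log-Laplace transform of $e^{-u}\cE((-\infty,u])-Zb_u(\R)$ is therefore $Z$ times the one in \eqref{e:Lap} with $I=\R$. This gives the second claim of the corollary, and the third follows since $A(u)\sim u$. \qed

\section{The intensity of clusters with two marks}\label{s:two}

\subsection{Three inputs}\label{s:inputs}
For $u\ge1$ and $n\ge0$ define
\[
\varphi_u:=e^{-u}1_{(-\infty,u]},\qquad h_{u,n}:=(T^n\varphi_u)^{[u^2]},\qquad
\cN_{u,n}(x):=\#\{|z|=n:\ V(z)\le u+2\log u-x\}.
\]
Then $h_{u,n}(x)=1-\E(1-e^{-u})^{\cN_{u,n}(x)}$ is the probability that a particle at $x-2\log u$ has a marked descendant $n$ generations later. The first input describes this function.

\begin{prop}\label{p:diff}
{\rm(i)} There is $C_0<\infty$ such that, with
\[
\bar\ell(s):=C_0\min(s^{-1/2},s^{-4/3}),\qquad a_n=a_n(u):=\bar\ell\big((n+1)/u^2\big),
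\]
we have $h_{u,n}\le\omega^{[a_n]}$ for all $u\ge1$ and $n\ge0$.

{\rm(ii)} If $u\to\infty$ and $n/u^2\to s\in(0,\infty)$, then $e^{-u}\cN_{u,n}(x)\to e^{-x}\ell(s)Z$ in probability for every $x\in\R$. In particular, $h_{u,n}\to\psi^{[\ell(s)]}$ pointwise.
\end{prop}

Note that $\bar\ell$ is decreasing and integrable, and that $a_{\lfloor su^2\rfloor}\le\bar\ell(s)$. Note also that
\begin{equation}\label{e:levy}
\tfrac{\sigma^2}2\,\ell\ \text{ is the density of }(\sigma\mathsf g)^{-2}.
\end{equation}
The second input is an exact formula for the centering.

\begin{prop}\label{p:A}
For $u\ge1$ we have $\sum_{n\ge0}\int\Gamma T^n\varphi_u=1$ and, with absolute convergence,
\begin{equation}\label{e:Aexact}
A(u)=u-1-\sum_{n\ge0}\int x\,\Gamma T^n\varphi_u(x)\,dx .
\end{equation}
Moreover, $A(u)\sim u$ as $u\to\infty$.
\end{prop}

The third input approximates $\Q$ by measures which come with a genealogy. For integers $t\ge0$ let
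\[
\Q_t:=\frac{\sqrt{t+1}}{\sigma^2}\int_\R e^x\,\Prob\Big(\sum_{|z|=t}\delta_{x+V(z)}\in\cdot\Big)\,dx .
\]
These measures also have the scaling property. For $g:\R\to[0,1]$ put
\[
\Lambda(g):=\Q\Big[1-\prod_{p\in\mu}(1-g(p))\Big],\qquad
\Lambda_t(g):=\Q_t\Big[1-\prod_{p\in\mu}(1-g(p))\Big]=\frac{\sqrt{t+1}}{\sigma^2}\int\wh{T^tg},
\]
where atoms are counted with multiplicity. Thus $\Lambda(g^{[a]})=a\Lambda(g)$, the same holds for $\Lambda_t$, and $\Lambda(\varphi_u)=c_\star A(u)$. Call a Borel function $g:\R\to[0,1]$ \emph{admissible} if it is continuous almost everywhere and $g\le\bar g$ for a non-increasing $\bar g\le1$ with $\int(1+x_+)e^x\bar g(x)\,dx<\infty$.

\begin{prop}\label{p:Q}
If $g$ is admissible, then $\sup_t\Lambda_t(g)<\infty$ and $\Lambda_t(g)\to\Lambda(g)$ as $t\to\infty$.
\end{prop}

These three propositions are proved in Section~\ref{s:tech}, without using Theorem~\ref{t:key}.

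\subsection{Decomposition at the most recent common ancestor}
Let $0\le f\le g\le1$. In the \emph{$(f,g)$-colouring} of a point measure, each atom $p$ is independently red with probability $f(p)$, blue with probability $g(p)-f(p)$, and uncoloured otherwise. Let $\Lambda^{(k)}(f,g)$ be the $\Q$-integral of the probability of having exactly $k$ red atoms and no blue one. Define $\Lambda_t^{(k)}$ in the same way from $\Q_t$. For example,
\[
\Lambda^{(1)}(f,g)=\Q\Big[\sum_{p\in\mu}f(p)\prod_{p'\in\mu-\delta_p}(1-g(p'))\Big]\le\Lambda(f).
\]
For $\tau\in[0,1)$ we have $\Lambda_t(g)-\Lambda_t(g-\tau f)=\sum_{k\ge1}\tau^k\Lambda^{(k)}_t(f,g)$, and likewise for $\Lambda$. Proposition~\ref{p:Q} and the continuity theorem for generating functions therefore give
\begin{equation}\label{e:Lk}
\Lambda_t^{(k)}(f,g)\underset{t\to\infty}\longrightarrow\Lambda^{(k)}(f,g)\qquad\text{for admissible }f\le g\text{ and }k\ge1 .
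\end{equation}

For the rest of this section, fix $r\in[-\infty,\infty)$ and take
\[
f:=\varphi_u1_{(\log u+r,\infty)},\qquad g:=f+1_{(-\infty,\log u+r]} .
\]
Then $H_u((\log u+r,\infty))=\Lambda^{(2)}(f,g)$. We apply the $(f,g)$-colouring to a generation of the BRW started from $x$, and define:
\begin{itemize}
\item $g_n(x):=T^ng(x)$, the probability that generation $n$ has a coloured particle;
\item $q_n(x)$, the probability that generation $n$ has exactly one red and no blue particle;
\item $\beta_n(x)$, the probability that generation $n+1$ has exactly two red and no blue particles, and that the two descend from different children of the root.
\end{itemize}
By the branching property, with $z,z',z''$ ranging over the first generation,
\begin{equation}\label{e:beta}
\beta_n(x)=\E\sum_{\{z,z'\},\,z\ne z'}q_n(x+V(z))\,q_n(x+V(z'))\prod_{z''\ne z,z'}\big(1-g_n(x+V(z''))\big).
\end{equation}
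Since $q_n\le T^n\varphi_u$, we have $\beta_n\le\Delta T^n\varphi_u$. Proposition~\ref{p:diff}(i) then gives
\begin{equation}\label{e:betabd}
\beta_n^{[u^2]}\le(\Delta\omega)^{[a_n]} .
\end{equation}
The function $\Delta\omega$ is admissible, by (P1) and \eqref{e:Delta}.

\begin{lem}\label{l:mrca}
For every $u\ge1$, \ $\Lambda^{(2)}(f,g)=\sum_{n\ge0}\Lambda^{(1)}(\beta_n,g_{n+1})$.
\end{lem}

\begin{proof}
If generation $t$ has exactly two red particles, their most recent common ancestor belongs to generation $t-n-1$ for a unique $n\in\{0,\dots,t-1\}$. Conditioning on that generation, we obtain
\begin{equation}\label{e:mrca}
\Lambda^{(2)}_t(f,g)=\sum_{n=0}^{t-1}\sqrt{\frac{t+1}{t-n}}\ \Lambda^{(1)}_{t-n-1}(\beta_n,g_{n+1}).
\end{equation}
The function $g_{n+1}$ is non-increasing and $\wh g_{n+1}\le P^{n+1}\wh g$, so it is admissible. We have $\beta_n\le g_{n+1}$. Moreover, $\beta_n$ is continuous at $x$ unless $u-x$ or $\log u+r-x$ is an atom of the mean measure of generation $n+1$, which is locally finite. So $\beta_n$ is admissible as well, and \eqref{e:Lk} applies to each term of \eqref{e:mrca}.

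By \eqref{e:betabd} and Proposition~\ref{p:Q}, uniformly in $j$,
\[
\Lambda_j^{(1)}(\beta_n,g_{n+1})\le\Lambda_j(\beta_n)\le u^{-2}a_n\Lambda_j(\Delta\omega)\lesssim_u(n+1)^{-4/3}.
\]
The terms of \eqref{e:mrca} with $n\ge t/2$ therefore sum to $O_u(t^{-1/3})$. Dominated convergence applies to the others.
\end{proof}

\subsection{Proof of Theorem~\ref{t:key}}
We use a tilde for the translation $(\cdot)^{[u^2]}$. By Lemma~\ref{l:mrca} and scaling,
\begin{equation}\label{e:Hint}
H_u((\log u+r,\infty))=\int_0^\infty\Lambda^{(1)}(\wt\beta_n,\wt g_{n+1})\,ds,\qquad n=\lfloor su^2\rfloor .
\end{equation}
By \eqref{e:betabd}, the integrand is at most $\bar\ell(s)\Lambda(\Delta\omega)$, which is integrable. It remains to find its limit for fixed $s$. Put
\[
\alpha=\alpha(s):=\ell(s)+c_0e^rs^{-3/2}.
\]

\emph{Step 1: limits of the functions.} With $\cN=\cN_{u,n}(x)$,
\begin{align*}
1-\wt g_n(x)&=\E\big[(1-e^{-u})^{\cN};\ M_n>3\log u+r-x\big],\\
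\wt q_n(x)&=\E\big[e^{-u}\cN(1-e^{-u})^{\cN-1};\ M_n>3\log u+r-x\big].
\end{align*}
By Proposition~\ref{p:diff}(ii), $e^{-u}\cN\to e^{-x}\ell(s)Z$ in probability. Also $3\log u=\frac32\log n-\frac32\log s+o(1)$, and given $Z$ the lowest atom of $\cE$ exceeds $y$ with probability $\exp(-c_0Ze^y)$. Hence, pointwise,
\[
\wt g_n\to\psi^{[\alpha]},\qquad\wt q_n\to\frac{\ell(s)}\alpha\,q^{[\alpha]},\qquad\text{where }q(x):=\E\big[e^{-x}Z\exp(-e^{-x}Z)\big].
\]
Moreover $\wt q_n\le\wt g_n\lesssim_{r,s}\omega$, by Proposition~\ref{p:diff}(i) and \eqref{e:min}. The same limit and bound hold for $\wt g_{n+1}$.

Formula \eqref{e:beta} is the probability of an event for the $(q_n,g_n)$-colouring of the first generation. The coupling used in (P3) therefore shows that, pointwise,
\[
\wt\beta_n\to(\ell(s)/\alpha)^2\beta^{[\alpha]},
\]
where $\beta$ is defined by \eqref{e:beta} with $(q,\psi)$ in place of $(q_n,g_n)$. The function $\beta$ depends neither on $s$ nor on $r$.

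\emph{Step 2: limit of the integrand.} For a point measure $\mu$, let $\Pi_u(\mu)$ be the probability that its $(\wt\beta_n,\wt g_{n+1})$-colouring has exactly one red and no blue atom. Let $\Pi(\mu)$ be the same probability for the limiting pair of functions. We claim that $\Pi_u(\mu)\to\Pi(\mu)$ for every $\mu$.

If $\sum_{p\in\mu}\omega(p)<\infty$, the two colourings can be coupled so as to agree with probability tending to one. If this sum is infinite, then so is $\sum_{p\in\mu}\psi^{[\alpha]}(p)$, by \eqref{e:psi}. In that case $\Pi(\mu)=0$ by the Borel--Cantelli lemma. Also $\sum_{p\in\mu}\wt g_{n+1}(p)\to\infty$ by Fatou's lemma, so the probability of having only one coloured atom tends to $0$. This proves the claim.

By \eqref{e:betabd}, $\Pi_u(\mu)\le1-\prod_{p\in\mu}\big(1-(\Delta\omega)^{[\bar\ell(s)]}(p)\big)$, and this bound is $\Q$-integrable. Dominated convergence, the linearity of $\Lambda^{(1)}$ in its first argument and scaling now give
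\[
\Lambda^{(1)}(\wt\beta_n,\wt g_{n+1})\longrightarrow\kappa\,\frac{\ell(s)^2}{\alpha(s)},\qquad\kappa:=\Lambda^{(1)}(\beta,\psi)<\infty .
\]

\emph{Step 3: the constant.} By \eqref{e:Hint} and \eqref{e:levy},
\[
H_u((\log u+r,\infty))\longrightarrow\kappa\int_0^\infty\frac{\ell(s)^2}{\alpha(s)}\,ds=\frac{2\kappa}{\sigma^2}\,\E\Big[\Big(1+\frac{c_0}{c_\star}e^{r+\mathsf g^2/2}\Big)^{-1}\Big].
\]
For $r=-\infty$, this and \eqref{e:Aprime} give $c_\star A'(u)\to4\kappa/\sigma^2$. Since $A(u)\sim u$ by Proposition~\ref{p:A}, we must have $2\kappa/\sigma^2=c_\star/2$. \qed

\section{The centering function}\label{s:cent}

\begin{proof}[Proof of Theorem~\ref{t:cent}]
By (P1), $\Gamma h_{u,n}(x)=u^2\,\Gamma T^n\varphi_u(x-2\log u)$. Proposition~\ref{p:A} can thus be rewritten as
\begin{equation}\label{e:AJ}
A(u)=u+2\log u-1-J^+(u)+J^-(u),\qquad J^\pm(u):=\int_0^\infty\!\!\int_\R x_\pm\,\Gamma h_{u,\lfloor su^2\rfloor}(x)\,dx\,ds .
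\end{equation}
By Proposition~\ref{p:diff} and (P3), $\Gamma h_{u,\lfloor su^2\rfloor}\to\ell(s)G^{[\ell(s)]}$ pointwise. We claim that for each sign
\begin{equation}\label{e:J}
J^\pm(u)\longrightarrow\int_0^\infty\ell(s)\int_\R(x+\log\ell(s))_\pm\,G(x)\,dx\,ds .
\end{equation}
If $\int x_\pm G=\infty$, the right side is infinite and the claim follows from Fatou's lemma. Suppose that $\int x_\pm G<\infty$, and let $n=\lfloor su^2\rfloor$. By Lemma~\ref{l:G}, $\Gamma h_{u,n}\lesssim_sG$, so the inner integral in \eqref{e:AJ} converges for every $s$. Furthermore $\Gamma h_{u,n}\lesssim a_nG^{[a_n]}$, so this inner integral is at most a constant times
\[
a_n(1+|\log a_n|)\lesssim\bar\ell(s)^{4/5}+\bar\ell(s)^{6/5}.
\]
The right side is integrable in $s$. Hence \eqref{e:J} holds, with a finite limit.

If at least one of $\int x_\pm G$ is finite, we may subtract the two limits. Using $\int G=\sigma^2/2$ and \eqref{e:levy}, we get
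\[
J^+(u)-J^-(u)\longrightarrow\frac2{\sigma^2}\int xG(x)\,dx+\E\log\ell\big((\sigma\mathsf g)^{-2}\big).
\]
Since $\E\log\mathsf g^2=-\gamma-\log2$, the last expectation equals
\[
\log(c_\star\sigma^3)+\tfrac32\E\log\mathsf g^2-\tfrac12=-\tfrac12\big(1+3\gamma+\log(4\pi)\big).
\]
Together with \eqref{e:AJ} this proves \eqref{e:cent}. Statements (i)--(iii) now follow from Lemma~\ref{l:mom}.
\end{proof}

\section{Proofs of the technical propositions}\label{s:tech}

\subsection{Proof of Proposition~\ref{p:diff}}
For BBM, statements like part (ii) appear in \cite{HLW,Fla}. Here we avoid second moments by working with the recursion \eqref{e:rec}.

Start the BRW from $x\ge0$. If generation $n$ contains a marked particle, then either some particle has gone below $0$, or there is a marked particle whose ancestors all stayed in $[0,\infty)$. By \eqref{e:min} and the many-to-one formula, for any $g$,
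\begin{equation}\label{e:upper}
e^xT^ng(x)\le1+P_+^n\wh g(x),\qquad x\ge0 .
\end{equation}

\emph{Proof of {\rm(i)}.} Let $s:=(n+1)/u^2$, $\epsilon:=u^{-2}\min(s^{-1/2},s^{-4/3})\le1$ and $y_0:=u-\log\epsilon\ge u$. Apply \eqref{e:upper} to $g=\varphi_u^{[1/\epsilon]}$, for which $\wh g(y)=\epsilon^{-1}e^{y-y_0}1_{\{y\le y_0\}}$. Summing \eqref{e:ballot} over unit intervals gives
\[
P_+^n\wh g(x)\lesssim\frac{1+x}\epsilon\min\Big\{\frac1{y_0\sqrt{n+1}},\ \frac{y_0}{(n+1)^{3/2}}\Big\}.
\]
If $s\le1$, the first term of the minimum is at most $\epsilon$. If $s>1$, then $y_0=u+2\log u+\frac43\log s\lesssim us^{1/6}$, so the second term is $\lesssim\epsilon$. Hence $T^ng\le1\wedge C\omega\le\omega^{[C_0]}$ on $\R$, for a suitable $C_0$. After a translation by $\log(\epsilon u^2)$, this is (i).

\emph{Proof of {\rm(ii)}.} All limits are taken as $u\to\infty$ and $n/u^2\to s$. Let $\overline h$ and $\underline h$ be the pointwise upper and lower limits of $h_{u,n}$. We first show that
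\begin{equation}\label{e:tail}
\overline h(x)\sim\underline h(x)\sim\ell(s)\,xe^{-x},\qquad x\to\infty .
\end{equation}
Since $P\ge P_+$ on non-negative functions, iterating \eqref{e:rec} and using \eqref{e:upper} gives, for $x\ge0$,
\begin{equation}\label{e:duh}
-\sum_{m=0}^{n-1}P_+^{n-1-m}\Gamma h_{u,m}(x)\ \le\ \wh h_{u,n}(x)-P_+^n\wh h_{u,0}(x)\ \le\ 1 .
\end{equation}
Here $\wh h_{u,0}(y)=u^2e^{y-y_1}1_{\{y\le y_1\}}$, with $y_1=u+2\log u$ and $y_1/\sqrt n\to s^{-1/2}$. We approximate the exponential by step functions and apply \eqref{e:LLT}, using the middle bound in \eqref{e:ballot} for domination. This gives
\[
P_+^n\wh h_{u,0}(x)\longrightarrow\ell(s)R(x).
\]

We turn to the sum in \eqref{e:duh}. By (P1), $e^{-y}\Gamma h_{u,m}(y)$ is non-increasing, so
\[
P_+^j\Gamma h_{u,m}(x)\le e^2\sum_{k\ge0}p_j(x,k)\int_{k-1}^k\Gamma h_{u,m}(y)\,dy .
\]
For $m<n/2$, \eqref{e:ballot} gives $p_{n-1-m}(x,k)\lesssim_s(1+x)u^{-2}\min(1,(1+k)/u)$. By (i) and Lemma~\ref{l:G} we have $\Gamma h_{u,m}\lesssim a_mG^{[a_m]}$, and here $|\log a_m|\le\log u+C_s$. These values of $m$ therefore contribute at most
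\[
C_s(1+x)\Big(u^{-2}\sum_{m\ge0}a_m\Big)\int\min\Big(1,\frac{|y|+\log u+C_s}u\Big)G(y)\,dy,
\]
which tends to $0$. For $m\ge n/2$ we have $a_m\lesssim_s1$, and so $\Gamma h_{u,m}\lesssim_sG$. By \eqref{e:green}, these values of $m$ contribute at most $C_s\int(1+x\wedge|y|)G(y)\,dy$. As $G$ is integrable, this is $o(x)$ when $x\to\infty$. Since $R(x)\sim x$, we have proved \eqref{e:tail}.

We conclude with the conditioning argument of Lalley and Sellke \cite{LS}; compare also \cite{BM}. Fix $x\in\R$, write $\cN=\cN_{u,n}(x)$, and let $\lambda_u\to\lambda>0$. With $u':=u-\log\lambda_u$ we have $\lambda_u\varphi_u=\varphi_{u'}^{[\lambda_u]}$. Hence, for fixed $j$,
\[
\E\big[(1-\lambda_ue^{-u})^{\cN}\,\big|\,\cF_j\big]=\prod_{|z|=j}\Big(1-h_{u',n-j}\big(x-\log\lambda+o(1)+V(z)\big)\Big),
\]
where the $o(1)$ is deterministic. The functions $h_{u',n-j}$ are non-increasing and $\lesssim_s\omega$, and $\sum_{|z|=j}\omega(V(z))<\infty$ almost surely. So for any $\delta>0$, all limit points of this product lie between
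\[
\prod_{|z|=j}\big(1-\overline h(x-\log\lambda-\delta+V(z))\big)\quad\text{and}\quad\prod_{|z|=j}\big(1-\underline h(x-\log\lambda+\delta+V(z))\big).
\]
Let $Y:=e^{-x}\ell(s)Z$. As $j\to\infty$, these two products converge almost surely to $\exp(-\lambda e^{\pm\delta}Y)$. This follows from \eqref{e:tail}, because $M_j\to\infty$ and $\sum_{|z|=j}e^{-V(z)}\to0$. Letting $\delta\downarrow0$, we obtain
\[
\E\big[(1-\lambda_ue^{-u})^{\cN};E\big]\longrightarrow\E\big[e^{-\lambda Y};E\big]\qquad\text{for all }E\in\bigcup_j\cF_j .
\]
The choice $\lambda_u=1$ shows that $(1-e^{-u})^{\cN}\to e^{-Y}$ weakly in $L^2$. The choice $\lambda_u=2-e^{-u}$ shows that the $L^2$ norms converge. The convergence is therefore strong, and $e^{-u}\cN\to Y$ in probability. \qed

\subsection{A Wald-type identity}
In this subsection $u\ge1$, and
\[
w_n:=\wh{T^n\varphi_u},\qquad G_n:=\Gamma T^n\varphi_u,\qquad m_n:=\int w_n .
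\]
By \eqref{e:rec}, $w_{n+1}=Pw_n-G_n$. In particular $w_n(x)\le1\wedge e^x$, the sequence $m_n$ is non-increasing with $m_0=1$, and $\sum_n\int G_n\le1$. Also $\int xw_0=u-1$. One may think of $w_n$ as the density of a killed random walk with steps $-\xi$, and of $G_n$ as the density of the time and place at which it is killed.

\begin{lem}\label{l:J}
The quantity $J(u):=\sum_n\int|x|G_n(x)\,dx$ satisfies $J(u)\lesssim u$ for $u\ge1$, and $J(u)=o(u)$ as $u\to\infty$.
\end{lem}

\begin{proof}
Let $W:=\sum_nw_n$. We first show that, for all $y\in\R$,
\begin{equation}\label{e:W}
W(y)\lesssim u^{2/5}e^{y/5}\qquad\text{and}\qquad W(y)\lesssim u .
\end{equation}
By Proposition~\ref{p:diff}(i), $w_n(y)\le e^y\omega(y-\log\epsilon_n)$ with $\epsilon_n:=a_n/u^2\le C_0$. We have $\sum\epsilon_n\lesssim1$ and $\sum\epsilon_n^{4/5}\lesssim u^{2/5}$. Since $\omega(y)\lesssim e^{-4y/5}$ on $\R$, the first bound follows. Since $\omega(y)\le(1+y_+)e^{-y}$, for $y\le u$ we get
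\[
W(y)\le\sum_n\epsilon_n(1+u+|\log\epsilon_n|)\lesssim u .
\]
The partial sum $W_t:=\sum_{n\le t}w_n$ is bounded and satisfies $W_t\le PW_t$ on $(u,\infty)$, where $w_0$ vanishes. Stopping the walk $y+S$ when it enters $(-\infty,u]$ shows that $W_t(y)\le\sup_{(-\infty,u]}W$ for $y>u$. This completes the proof of \eqref{e:W}.

The range $|x|\le\sqrt u$ contributes at most $\sqrt u$ to $J(u)$.

For $x>\sqrt u$ we use (P2). The variables $U_n:=\sum_{|z|=1}T^n\varphi_u(x+V(z))$ satisfy $U_n\le e^{-x}X$ because $w_n\le1$, and $\sum_nU_n\lesssim ue^{-x}X$ by \eqref{e:W}. Hence
\[
\sum_n\int_{\sqrt u}^\infty xG_n(x)\,dx\lesssim u\int_{\sqrt u}^\infty x\,\E\big[X(1\wedge e^{-x}X)\big]\,dx .
\]
Taken over $(0,\infty)$, the last integral is $\lesssim\E[X(1+\log_+^2X)]<\infty$. So this contribution is $\lesssim u$, and is $o(u)$.

For $x<-\sqrt u$ we use $G_n\le Pw_n$. The contribution is at most
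\[
\E\int W(y)(\xi-y)1_{\{\xi-y>\sqrt u\}}\,dy
\lesssim u^{2/5}\int_{-\infty}^{-\sqrt u/2}e^{y/5}(1+|y|)\,dy+u\,\E\big[\xi^2;\ \xi>\sqrt u/2\big].
\]
Here we used the first bound of \eqref{e:W} for $y<-\sqrt u/2$, and the second for $y\ge-\sqrt u/2$. This too is $\lesssim u$, and is $o(u)$.
\end{proof}

\begin{lem}\label{l:wald}
We have $m_t\lesssim u/\sqrt{t+1}$ for all $u\ge1$ and $t\ge0$. For fixed $u$,
\begin{equation}\label{e:abel}
\lim_{\rho\uparrow1}\ \frac\sigma{\sqrt2}\sqrt{1-\rho}\,\sum_{n\ge0}\rho^nm_n=u-1-\sum_{n\ge0}\int xG_n(x)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Fix $\chi\in C^3(\R)$, bounded together with its first three derivatives, such that $\chi(x)=e^{-x}$ for $x\ge-1$. For $\theta\in(0,1]$ let $\phi(x):=\chi(\theta x)$ and $\rho:=(1+\sigma^2\theta^2/2)^{-1}$. By Taylor's formula,
\[
\big|\E\phi(y-\xi)-\phi(y)-\tfrac12\sigma^2\theta^2\chi''(\theta y)\big|\lesssim\theta^2\,\E\big[\xi^2(1\wedge\theta|\xi|)\big]=o(\theta^2)
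\]
as $\theta\downarrow0$, uniformly in $y$. Since $\chi''=\chi$ on $[-1,\infty)$, the function $\eta(y):=\rho\,\E\phi(y-\xi)-\phi(y)$ satisfies $|\eta(y)|\le o(\theta^2)+C\theta^21_{\{y<-1/\theta\}}$. As $w_n(y)\le e^y$, it follows that
\[
\sum_n\rho^n\int|\eta|w_n\le o(1)(1-\rho)\sum_n\rho^nm_n+O(e^{-1/\theta}).
\]
Now integrate $w_{n+1}=Pw_n-G_n$ against $\rho^{n+1}\phi$, and separately against $\rho^{n+1}$, and sum over $n$. This gives
\[
\int\phi w_0=\sum_n\rho^{n+1}\!\int\phi G_n-\sum_n\rho^n\!\int\eta w_n,\qquad
\int w_0=\sum_n\rho^{n+1}\!\int G_n+(1-\rho)\sum_n\rho^nm_n .
\]
Subtracting, we obtain
\begin{equation}\label{e:wald}
(1+o(1))(1-\rho)\sum_n\rho^nm_n=\int(1-\phi)w_0-\sum_n\rho^{n+1}\!\int(1-\phi)G_n+O(e^{-1/\theta}),
\end{equation}
where both error terms are uniform in $u$.

We have $|1-\phi(x)|\lesssim\theta|x|$, $(1-\phi(x))/\theta\to x$ and $\theta\sim\sqrt{2(1-\rho)}/\sigma$. Dividing \eqref{e:wald} by $\theta$ and using $J(u)<\infty$ gives \eqref{e:abel}. By Lemma~\ref{l:J}, the right side of \eqref{e:wald} is also $\lesssim\theta u$. Take $\theta=\theta_0/\sqrt{t+1}$, with $\theta_0$ a small constant. Then $(1-\rho)\sum_n\rho^nm_n\ge(1-\rho^{t+1})m_t\gtrsim m_t$, which proves the bound on $m_t$.
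\end{proof}

\subsection{Proofs of Propositions~\ref{p:Q} and \ref{p:A}}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
If $g\le\sum_ig_i$, the markings can be coupled so that every atom marked for $g$ is marked for some $g_i$. Hence $\Lambda_t(g)\le\sum_i\Lambda_t(g_i)$. Lemma~\ref{l:wald} says that $\Lambda_t(\varphi_u)\lesssim u$. It follows that
\begin{equation}\label{e:small}
\Lambda_t\big(\epsilon1_{(-\infty,y]}\big)\lesssim e^y\epsilon\log(e/\epsilon),\qquad\epsilon\in(0,1],\ y\in\R,\ t\ge0 .
\end{equation}
Indeed, this holds by scaling for $\epsilon\le1/e$, and then by subadditivity for larger $\epsilon$.

Suppose first that $g$ vanishes on a right half-line, and let $F_n:=(T^ng)^{[n^{3/2}]}$. By \eqref{e:min}, $F_n\lesssim_g\omega$. Almost surely, $\cE$ has no atom in a given Lebesgue-null set. So \eqref{e:Mad} and \eqref{e:min} give
\[
F_n(x)\longrightarrow1-\E\prod_{p\in\cE}(1-g(x+p))=1-\E\exp\big(-e^{-x}\Lambda(g)Z\big)=\psi^{[\Lambda(g)]}(x),
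\]
with the convention $\psi^{[0]}=0$. By (P1), (P3), Lemma~\ref{l:G} and dominated convergence,
\[
n^{3/2}\int\Gamma T^ng=\int\Gamma F_n\longrightarrow\frac{\sigma^2}2\Lambda(g).
\]
By \eqref{e:small}, $\int\wh{T^tg}\to0$. Hence \eqref{e:rec} yields
\[
\int\wh{T^tg}=\sum_{n\ge t}\int\Gamma T^ng=\big(\sigma^2\Lambda(g)+o(1)\big)t^{-1/2},
\]
that is, $\Lambda_t(g)\to\Lambda(g)$.

Now let $g$ be any admissible function, and let $k\ge0$ be an integer. Then $g1_{(k,\infty)}\le\sum_{j\ge k}\bar g(j)1_{(-\infty,j+1]}$. Using \eqref{e:small} and the inequality $\epsilon\log(e/\epsilon)\le(1+2j)(\epsilon+e^{-2j})$, we get
\[
0\le\Lambda_t(g)-\Lambda_t\big(g1_{(-\infty,k]}\big)\lesssim\sum_{j\ge k}(1+j)\big(e^j\bar g(j)+e^{-j}\big).
\]
The right side is finite, does not depend on $t$, and tends to $0$ as $k\to\infty$. Since $\Lambda(g1_{(-\infty,k]})\uparrow\Lambda(g)$, the proposition follows.
\end{proof}

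\begin{proof}[Proof of Proposition~\ref{p:A}]
Since $m_n\to0$, we have $\sum_n\int G_n=1$. Proposition~\ref{p:Q} with $g=\varphi_u$ gives $\sqrt n\,m_n\to\sigma^2c_\star A(u)$. The left side of \eqref{e:abel} is therefore $\sqrt{\pi/2}\,\sigma^3c_\star A(u)=A(u)$. This proves \eqref{e:Aexact}, and $A(u)\sim u$ follows from Lemma~\ref{l:J}.
\end{proof}

\appendix
\section{Appendix: Proofs of the preliminary statements}

\subsection{Ballot estimates}

\begin{proof}[Proof of Lemma~\ref{l:ballot}]
The third bound in \eqref{e:ballot} and the estimate $\Prob(\tau_x>n)\lesssim(1+x)/\sqrt{n+1}$ are standard; see \cite[Section 2]{Aid}. So is the concentration inequality $\sup_y\Prob(S_n\in[y,y+1])\lesssim1/\sqrt{n+1}$. The second bound in \eqref{e:ballot} is the geometric mean of the other two. It remains to prove the first, and we may assume $y\ge1$.

Let $m=\lfloor n/2\rfloor$. By optional stopping, $\E[x+S_m;\tau_x>m]\le R(x)\lesssim1+x$. Markov's inequality at time $m$ and concentration for the remaining steps show that the paths with $x+S_m\ge y/2$ contribute $\lesssim(1+x)/(y\sqrt{n+1})$.

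On the other paths, $\tau_x>m$, and $S_n-S_m$ lies in a unit interval which is determined by $S_m$ and contained in $[y/2,\infty)$. Split the last $n-m$ steps into two blocks of almost equal length. One block has sum at least $y/4$, which has probability $\lesssim\sqrt{n+1}/y$. The sum of the other must then fall in a given unit interval. These paths therefore also contribute $\lesssim(1+x)/(y\sqrt{n+1})$.

For \eqref{e:green}, decompose the path at its minimum and use duality. This gives
\[
\sum_np_n(x,y)=\int_{[0,x]}U^+\big([y-x+v,\,y-x+v+1]\big)\,U^-(dv),
\]
where $U^+$ and $U^-$ are the renewal measures on $[0,\infty)$ of the weak ascending and the strict descending ladder heights. Both give bounded mass to unit intervals, and the integrand vanishes unless $v\ge x-y-1$.
\end{proof}

\subsection{The travelling wave}

\begin{proof}[Proof of Lemma~\ref{l:G}]
Let $F_n(x):=\Prob(x+M_n\le\frac32\log n)$, so that $TF_n(x)=\Prob(x+M_{n+1}\le\frac32\log n)$. Both functions converge to $\psi^{[c_0]}$. By \eqref{e:min} and (P3), $T\psi=\psi$. Then $G=\Gamma\psi\ge0$ by \eqref{e:rec}.

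Next, $\Gamma(\epsilon g)\ge\epsilon^2\Gamma g$ for $\epsilon\in(0,1]$. To see this, retain each of $K\ge1$ marks independently with probability $\epsilon$, and let $K'$ be the number retained. Then $(K'-1)_+$ is at least the number of $j\in\{2,\dots,K\}$ for which marks $1$ and $j$ are both retained. If $g\le C\omega$, then $\epsilon g\le\psi$ for some $\epsilon=\epsilon(C)$ by \eqref{e:psi}, and so $\Gamma g\le\epsilon^{-2}G$.

To compute $\int G$, take an even $\chi\in C_c^\infty(\R)$ which is non-increasing on $[0,\infty)$ and equals $1$ near $0$. Since $\E\xi=0$, we have $\int\chi(\theta x)G(x)\,dx=\E\,\Theta_\theta(\xi)$, where
\[
\Theta_\theta(v):=\int\wh\psi(y)\big[\chi(\theta y-\theta v)-\chi(\theta y)+\theta v\chi'(\theta y)\big]\,dy .
\]
By \eqref{e:psi}, $\wh\psi(y)\lesssim1+y_+$ and $\theta\wh\psi(y/\theta)\to y_+$ as $\theta\downarrow0$. Hence
\[
\Theta_\theta(v)\longrightarrow\frac{v^2}2\int y_+\chi''(y)\,dy=\frac{v^2}2 .
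\]
Moreover $|\Theta_\theta(v)|\lesssim v^2$ for $\theta\le1$. When $\theta|v|\le1$, this follows from Taylor's formula. When $\theta|v|>1$, each of the three terms contributes $\lesssim\theta^{-1}(\theta^{-1}+|v|)\lesssim v^2$. Dominated and monotone convergence now give $\int G=\sigma^2/2$.

It remains to prove \eqref{e:Delta}, for which only $x\ge0$ matters. For such $x$,
\begin{equation}\label{e:U}
\sum_{|z|=1}\omega(x+V(z))\le(1+x)e^{-x}X+e^{-x}\wt X .
\end{equation}
Let $Y\ge0$, $i\in\{0,1\}$ and $U_x:=(1+x)^ie^{-x}Y$. Splitting the integrals at $x=\log(e+Y)+i\log\log(e+Y)$, and bounding each minimum by $U_x^2$ to the right of this point, we find
\begin{align}
\int_0^\infty(1+x)e^x(U_x^2\wedge1)\,dx&\lesssim(e+Y)\log^{i+1}(e+Y),\label{e:I1}\\
\int_0^\infty(1+x)e^x(U_x^2\wedge U_x)\,dx&\lesssim(e+Y)\log^{i+2}(e+Y).\label{e:I2}
\end{align}
Both $F(U)=U^2\wedge1$ and $F(U)=U^2\wedge U$ satisfy $F(U+U')\le4F(U)+4F(U')$. So \eqref{e:Delta} follows from (P2), \eqref{e:U}, \eqref{e:I1} and (H3).
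\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mom}]
We have $G=P\wh\psi-\wh\psi$ and $\int x_-\wh\psi<\infty$. Furthermore,
\[
\int x_-P\wh\psi(x)\,dx=\E\int\wh\psi(y)(\xi-y)_+\,dy .
\]
By \eqref{e:psi}, this is finite if and only if $\E\xi_+^3<\infty$.

By \eqref{e:psi}, (P2), \eqref{e:U} and \eqref{e:I2}, the integral $\int x_+G$ is finite whenever $\E[X\log_+^3X+\wt X\log_+^2\wt X]<\infty$. This covers case (ii). In case (i), let $X_3:=\sum_{|z|=1}V(z)_+^3e^{-V(z)}$, whose mean is $\E\xi_+^3$. H\"older's inequality gives $\wt X\le X_3^{1/3}X^{2/3}$, and so
\[
\wt X\log_+^2\wt X\le X_3+X\log_+^3\wt X\lesssim X_3+X\log_+^3X+\wt X .
\]
In the last step we used $\log_+\wt X\le\log_+X+\log_+(\wt X/X)$ and $\log_+^3y\lesssim y$. Thus case (i) is covered too.

Finally, suppose that $\E|\xi|^3<\infty$ and $\int x_+G<\infty$. We show that $\E X\log_+^3X<\infty$, which settles case (iii). On $\{X>e\}$ let $L:=\log X$ and $X':=\sum_{|z|=1}e^{-V(z)}1_{\{V(z)\ge-L/4\}}$. By Jensen's inequality,
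\[
G(x)\ge\E\Big(e^x\sum_{|z|=1}\psi(x+V(z))-e^x\Big)_+ .
\]
For $x\in[L/2,3L/4]$, \eqref{e:psi} shows that the expression in parentheses is at least $cLX'-X^{3/4}$, for a constant $c>0$. Therefore
\[
\E\big[L^2(cLX'-X^{3/4})_+;\ X>e\big]\le8\int x_+G<\infty,
\]
and hence $\E[L^3X';X>e]<\infty$. On the other hand, $L^3(X-X')\le64\sum_{|z|=1}|V(z)|^3e^{-V(z)}$, which is integrable. Adding the two bounds completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013). arXiv:1101.1810.

\bibitem{BBD} J.~Berestycki, \'E.~Brunet and B.~Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. \emph{Europhys. Lett.} 122 (2018). arXiv:1802.03262.

\bibitem{BK} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.} 36 (2004).

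\bibitem{BM} P.~Boutaud and P.~Maillard. A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{BD} \'E.~Brunet and B.~Derrida. A branching random walk seen from the tip. \emph{J. Stat. Phys.} 143 (2011).

\bibitem{BIM} D.~Buraczewski, A.~Iksanov and B.~Mallein. On the derivative martingale in a branching random walk. \emph{Ann. Probab.} 49 (2021). arXiv:2002.05215.

\bibitem{Car} F.~Caravenna. A local limit theorem for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 133 (2005). arXiv:math/0406182.

\bibitem{Chen} X.~Chen. A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. \emph{Adv. Appl. Probab.} 47 (2015).

\bibitem{CP} X.~Chen and M.~Pain. Fluctuations of additive martingale limits of branching Brownian motion. arXiv:2609.10530.

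\bibitem{CHL} A.~Cortines, L.~Hartung and O.~Louidor. The structure of extreme level sets in branching Brownian motion. \emph{Ann. Probab.} 47 (2019). arXiv:1703.06529.

\bibitem{Don} R.~A.~Doney. Local behaviour of first passage probabilities. \emph{Probab. Theory Related Fields} 152 (2012). arXiv:1006.5316.

\bibitem{DL} R.~Durrett and T.~M.~Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).

\bibitem{Fla} G.~Flath. The number of particles at sublinear distances from the tip in branching Brownian motion. arXiv:2504.20833.

\bibitem{HLWgrowth} L.~Hartung, O.~Louidor and T.~Wu. On the growth of the extremal and cluster level sets in branching Brownian motion. arXiv:2405.17634.

\bibitem{HLW} L.~Hartung, O.~Louidor and T.~Wu. A probabilistic proof for stable fluctuations in the extremal process of branching Brownian motion. arXiv:2504.21455.

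\bibitem{Koz} M.~V.~Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21 (1976).

\bibitem{LS} S.~P.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987).

\bibitem{Mad} T.~Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017). arXiv:1107.2543.

\bibitem{MP} P.~Maillard and M.~Pain. 1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale. \emph{Ann. Probab.} 47 (2019).

\bibitem{MRR} L.~Mytnik, J.-M.~Roquejoffre and L.~Ryzhik. Fisher-KPP equation with small data and the extremal process of branching Brownian motion. \emph{Adv. Math.} 396 (2022). arXiv:2009.02042.

\bibitem{Nov} A.~A.~Novikov. Martingales, Tauberian theorem, and strategies of gambling. \emph{Teor. Veroyatnost. i Primenen.} 41 (1996), 810--826.

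\end{thebibliography}

\end{document}
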